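\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Cen}{\mathbf{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\oG}{\overline{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Graphical representations of permutation groups]{Asymptotic enumeration of graphical representations of permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
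Almost all digraphs admitting a given regular group of automorphisms admit no other automorphisms, and similar theorems are known for graphs and for semiregular groups. We extend this phenomenon to groups with nontrivial point stabilizers. If $G$ is any transitive group of degree $n$ whose stabilizers have order at most $n^{1/4}/\log_2^2n$, then almost every $G$-invariant (di)graph has only the automorphisms common to all of them, and we find the exponential rate at which the exceptions decay. The conclusion can fail for stabilizers of order less than $n^{0.387}$. As a consequence, we solve K\H{o}nig's problem for transitive groups of large degree with small stabilizers. With no assumption on stabilizers, we show that a transitive group has at most $2^{30\sqrt n\log_2^3n}$ $2$-closed overgroups, which determines the proportion of exceptions up to this factor. We also treat intransitive groups and bipartite graphs. The proofs do not use the classification of finite simple groups.

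\textit{Key words:} coset graph; Haar graph; $2$-closure; automorphism groups; asymptotic enumeration

\textit{MSC2020:} 20B25, 05E18, 05C30
\end{abstract}

\maketitle

\section{Introduction}\label{SEC1}

A \emph{digraph} on a finite set $\Omega$ is a subset of $\Omega\times\Omega$, and a \emph{graph} is a symmetric digraph; loops are allowed. Given $G\leq\Sym(\Omega)$, a (di)graph $\Gamma$ on $\Omega$ is \emph{$G$-invariant} if $G\leq\Aut(\Gamma)$. When $G$ is transitive with point stabilizer $H$, these are the \emph{coset (di)graphs} of $G$ with respect to $H$. Every vertex-transitive (di)graph arises in this way, and Cayley (di)graphs form the case $H=1$.

We work in two settings at once, and a statement is asserted for both unless we say otherwise. In the \emph{directed} setting the objects are digraphs, and a \emph{pair} is an element of $\Omega\times\Omega$. In the \emph{undirected} setting the objects are graphs, and a pair is a set $\{x,y\}$ of possibly equal points. The orbits of $G$ on pairs are called \emph{$G$-classes}, and $r(G)$ denotes their number. Thus there are $2^{r(G)}$ invariant (di)graphs. The automorphisms common to all of them form the \emph{closure} $\oG$, the group of permutations that stabilize every $G$-class. We call $G$ \emph{closed} if $G=\oG$. In the directed setting $\oG$ is the $2$-closure of Wielandt~\cite{Wielandt1969}.

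The concrete form of K\H{o}nig's problem~\cite{Konig1936} asks which permutation groups are full automorphism groups of (di)graphs; see~\cite{Babai1995}. Such a group must be closed. The converse is false, already for the regular group $C_2^2$ in the directed setting, and further examples are given in~\cite{BGS2024,GMZ2023}. For regular groups the problem was solved by Babai~\cite{Babai1980} for digraphs and, after much earlier work, by Godsil~\cite{Godsil1981} for graphs. The asymptotic theory of regular and semiregular representations, recalled below, studies special cases of the following problem.

\begin{problem}\label{PROB1}
For a permutation group $G$, estimate the proportion $\pi(G)$ of $G$-invariant (di)graphs $\Gamma$ with $\Aut(\Gamma)\neq\oG$.
\end{problem}

There is an obvious lower bound. Define
\[
\delta(G)=\min\{r(G)-r(M)\mid G\leq M\leq\Sym(\Omega),\ M\nleq\oG\},
\]
with $\delta(G)=\infty$ if there is no such $M$. The (di)graphs admitting a group $M$ that attains the minimum show that $\pi(G)\geq2^{-\delta(G)}$. Our first theorem says that, for a transitive group with small stabilizers, $\delta(G)$ is large and this lower bound has the correct exponent.

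\begin{theorem}\label{THM1}
For each $\varepsilon\in(0,1)$ there exists $n_\varepsilon$ with the following property. Let $G$ be a transitive group of degree $n\geq n_\varepsilon$ whose point stabilizers have order $h\leq n^{1/4}/\log_2^2n$. Then
\[
\delta(G)\geq\frac{n}{256h^3}\quad\text{and}\quad 2^{-\delta(G)}\leq\pi(G)\leq2^{-(1-\varepsilon)\delta(G)}.
\]
\end{theorem}

Nothing is assumed about the structure of $G$ or its stabilizer, and there are no exceptional families. For instance, if $G$ is any large finite group and $H$ is any core-free subgroup of order at most $|G|^{0.19}$, then almost all coset (di)graphs of $G$ with respect to $H$ have automorphism group $\oG$. The same is true up to isomorphism.

\begin{theorem}\label{THM2}
For each $\varepsilon\in(0,1)$, if $G$ is as in Theorem~$\ref{THM1}$ and $n$ is sufficiently large, then the proportion of isomorphism classes of $G$-invariant (di)graphs that contain a $G$-invariant $\Gamma$ with $\Aut(\Gamma)\neq\oG$ is at most $2^{-(1-\varepsilon)\delta(G)}$.
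\end{theorem}

Since $\pi(G)<1$ in Theorem~\ref{THM1}, K\H{o}nig's problem has the simplest possible answer in this range.

\begin{corollary}\label{COR1}
Let $G$ be a transitive group of sufficiently large degree $n$ whose point stabilizers have order at most $n^{1/4}/\log_2^2n$. Then $G$ is the automorphism group of a (di)graph on the same set if and only if $G$ is closed.
\end{corollary}

The closure is often $G$ itself. Write $P(G)$ for the least index of a proper subgroup of $G$.

\begin{corollary}\label{COR2}
Let $G$ be a sufficiently large nonabelian simple group, let $H$ be a subgroup with $|H|^6\leq P(G)$, and let $n=|G\,{:}\,H|$. Then the proportion of coset (di)graphs of $G$ with respect to $H$ whose automorphism group is exactly $G$ is at least $1-2^{-n^{2/5}/300}$.
\end{corollary}

A bound on the stabilizer by a small power of $n$ is the right kind of hypothesis, as the next result shows. We do not know where between $1/4$ and $\log_62=0.386\ldots$ the critical exponent lies.

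\begin{theorem}\label{THM3}
For infinitely many $n$ there is a transitive group $G$ of degree $n$, with point stabilizers of order less than $n^{\log_62}$, such that $\delta(G)=1$ and hence $\pi(G)\geq1/2$.
\end{theorem}

We turn to the history of Problem~\ref{PROB1}. Babai and Godsil~\cite{BG1982} conjectured that almost all Cayley digraphs of a large group $G$ have automorphism group $G$. This was proved by Morris and Spiga~\cite{MS2021}. The undirected conjecture of Babai, Godsil, Imrich and Lov\'asz was proved by Xia and Zheng~\cite{XZ2023}. It excludes abelian groups of exponent greater than $2$ and generalized dicyclic groups, which are not closed in the undirected setting and were handled in~\cite{DSV2016,MSV2015}. The proofs in~\cite{MS2021,XZ2023} rely on the classification of finite simple groups and bound $\pi(G)$ by about $2^{-n^{0.499}}$. All these results concern the case $h=1$ of Theorem~\ref{THM1}. For Frobenius groups, Spiga~\cite{Spiga2018,Spiga2020} obtained existence and enumeration theorems in response to a conjecture of Doyle, Tucker and Watkins~\cite{DTW2018}. We know of no earlier result for general transitive groups, even with stabilizers of order $2$.

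Recently Su and Xia~\cite{SX2026} proved the McKay--Praeger conjecture that almost all vertex-transitive (di)graphs are Cayley. They use the classification to count orbital partitions of minimally transitive groups. Their theorem considers all vertex-transitive (di)graphs of a given order together, whereas Problem~\ref{PROB1} concerns each group separately. We too count orbital partitions, but only those of overgroups of a given group. This count turns out to be small for every $G$, whatever its stabilizers.

\begin{theorem}\label{THM4}
Let $G$ be any permutation group of degree $n\geq2$ with $m$ orbits. Then $G$ is contained in at most $2^{30\sqrt{mn}\log_2^3n}$ closed groups, and
\[
2^{-\delta(G)}\leq\pi(G)\leq2^{-\delta(G)+30\sqrt{mn}\log_2^3n}.
\]
\end{theorem}

The starting point of this paper is the work of Gan, Spiga and Xia~\cite{GSX2024}, who passed from regular to semiregular groups. For a semiregular group $G$ with a fixed number $m\geq2$ of orbits, they proved that $\pi(G)<m^2/\sqrt{|G|}$ when $|G|$ is large. They also studied \emph{Haar graphs}, the $G$-invariant bipartite graphs whose parts are two regular orbits. Their central estimate is that the proportion of Haar graphs with a part-preserving automorphism outside $G$ is at most $2^{-|G|^{1/2-o(1)}}$. Our last theorem allows stabilizers in both results. The graphs in part~(b) are the bi-coset graphs of~\cite{DX2000}.

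\begin{theorem}\label{THM5}
Let $G$ be a permutation group of degree $n\geq2$ with $m$ orbits, all of whose point stabilizers have order at most $h$.
\begin{enumerate}[{\rm(a)}]
\item We have $\pi(G)\leq2^{-|G|/(256h^4)+30\sqrt{mn}\log_2^3n}$.
\item Suppose that $m=2$, with orbits $\Omega_1$ and $\Omega_2$. Let $\widehat G$ be the subgroup of $\Sym(\Omega_1)\times\Sym(\Omega_2)$ stabilizing every $G$-orbit on $\Omega_1\times\Omega_2$. Among the $G$-invariant bipartite graphs with parts $\Omega_1$ and $\Omega_2$, the proportion whose group of part-preserving automorphisms differs from $\widehat G$ is at most $2^{-|G|/(12h^4)+43\sqrt{n}\log_2^3n}$.
\end{enumerate}
\end{theorem}

As $n\leq m|G|$, both bounds tend to $0$ when $m$ and $\varepsilon>0$ are fixed, $h\leq|G|^{1/8-\varepsilon}$ and $|G|\to\infty$.

Section~\ref{SEC2} collects notation and elementary lemmas. Section~\ref{SEC3} proves two counting results and reduces Theorem~\ref{THM1} to a lower bound for $\delta(G)$, which is established in Section~\ref{SEC4}. Theorems~\ref{THM1} and~\ref{THM2} are proved in Section~\ref{SEC5}, and Theorems~\ref{THM4} and~\ref{THM5} in Section~\ref{SEC6}. The last two sections contain the proofs of Corollary~\ref{COR2} and Theorem~\ref{THM3}.

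\section{Preliminaries}\label{SEC2}

Throughout, $G\leq\Sym(\Omega)$ and $n=|\Omega|\geq2$. Permutations act on the right. An \emph{orbital} is an orbit on $\Omega\times\Omega$, and an \emph{overgroup} of $G$ is a group $M$ with $G\leq M\leq\Sym(\Omega)$.

\subsection{Classes and defects}

We write $[x,y]$ for the $G$-class of the pair $(x,y)$ or $\{x,y\}$, according to the setting. A $G$-class $c$ is itself a (di)graph. Its adjacency matrix is denoted by $A_c$, and $|A_c|$ is the number of ones in this matrix.

\begin{definition}
The \emph{defect} of an overgroup $M$ of $G$ is $d(M)=r(G)-r(M)$.
\end{definition}

Every $M$-class is a union of $G$-classes. Hence $d(M)=0$ if and only if $M\leq\oG$, and $d(M)\geq\delta(G)$ otherwise. The proportion of $G$-invariant (di)graphs that are $M$-invariant is $2^{-d(M)}$. The automorphism group of a (di)graph is closed, and a closed group is determined by its classes.

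\begin{lemma}\label{LEMbasic}
Suppose that all point stabilizers of $G$ have order at most $h$.
\begin{enumerate}[{\rm(a)}]
\item For each $G$-class $c$, every row and column of $A_c$ has at most $h$ ones in the directed setting, and at most $2h$ ones in the undirected setting.
\item For each overgroup $M$, at most $2d(M)$ of the $G$-classes are not $M$-classes.
\end{enumerate}
\end{lemma}

\begin{proof}
The positions of the ones in row or column $x$ form at most one $G_x$-orbit in the directed setting, and at most two in the undirected setting. This gives~(a). An $M$-class consisting of $j\geq2$ $G$-classes contributes $j-1\geq j/2$ to $d(M)$, which gives~(b).
\end{proof}

\subsection{Invariant matrices}

Give $\RR^\Omega$ its standard inner product and basis $(e_x)_{x\in\Omega}$. For real matrices put $\langle Y,Z\rangle=\tr(YZ^\sT)$. A matrix $Y$ is \emph{$G$-invariant} if $Y_{x^g,y^g}=Y_{x,y}$ for all $g\in G$ and all $x,y$, that is, if it commutes with the action of $G$. The matrices $A_c$ form a basis of the space of $G$-invariant matrices in the directed setting, and of the space of symmetric $G$-invariant matrices in the undirected setting.

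The following observation is the usual argument behind uncertainty inequalities for finite groups; compare~\cite{Meshulam1992}.

\begin{lemma}\label{LEMsupport}
Let $W\leq\RR^\Omega$ be spanned by vectors with at most $k$ nonzero coordinates each. If the supports of these vectors cover at least $t$ points, then $\dim W\geq t/k$.
\end{lemma}

\begin{proof}
Choose a basis of $W$ from the spanning set. The supports of its members cover the same points.
\end{proof}

For a $G$-submodule $W$ of $\RR^\Omega$, let $\mathcal L(W)$ be the space of $G$-invariant real matrices that have column space in $W$ and vanish on $W^\perp$. Let $\mathcal S(W)$ be the subspace of symmetric matrices in $\mathcal L(W)$.

\begin{lemma}\label{LEMdim}
We have $\dim\mathcal L(W)\geq(\dim W)^2/|G|$ and $\dim\mathcal S(W)\geq(\dim W)^2/(4|G|)$.
\end{lemma}

\begin{proof}
Restriction identifies $\mathcal L(W)$ with $\End_G(W)$. The character $\chi$ of $W$ is real, so
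\[
\dim\mathcal L(W)=\frac1{|G|}\sum_{g\in G}\chi(g)^2\geq\frac{\chi(1)^2}{|G|}.
\]
Write $W$ as an orthogonal sum of irreducible real submodules $U_i$. Then $\mathcal L(W)=\bigoplus_{i,j}\Hom_G(U_i,U_j)$, and transposition interchanges the summands indexed by $(i,j)$ and $(j,i)$. Thus the symmetric elements account for half the dimension of the sum over $i\neq j$. Each $\End_G(U_i)$ is a real division algebra, so it has dimension at most $4$, and it contains the orthogonal projection onto $U_i$, which is symmetric. Hence $\dim\mathcal S(W)\geq\dim\mathcal L(W)/4$.
\end{proof}

\subsection{Two quoted results}

The first is a standard form of the Chernoff bounds; see~\cite[Chapter~4]{MU2005}. The second, from~\cite{Flanders1962}, is needed only for bipartite graphs.

\begin{lemma}\label{LEMchernoff}
Let $Z$ be a binomial random variable and let $\nu>0$. If $\mathbb EZ\leq\nu$, then $\Pr(Z\geq2\nu)\leq e^{-\nu/3}$. If $\mathbb EZ\geq\nu$, then $\Pr(Z\leq\nu/2)\leq e^{-\nu/8}$.
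\end{lemma}

\begin{theorem}[Flanders]\label{THMflanders}
A linear space of complex $r\times r$ matrices, all of rank at most $s$, has dimension at most $rs$.
\end{theorem}

\section{Strategy to prove Theorem~\ref{THM1}}\label{SEC3}

We sort the $G$-invariant (di)graphs $\Gamma$ by the defect of $\Aut(\Gamma)$. Section~\ref{SUBSEC3.1} shows that there are few closed overgroups altogether, which disposes of those with large defect. Section~\ref{SUBSEC3.2} gives a much stronger count for overgroups of small defect. It then remains to show that a positive defect cannot be very small, and this is stated in Section~\ref{SUBSEC3.3}.

\subsection{Counting closed overgroups}\label{SUBSEC3.1}

We shall encode an overgroup by the restrictions of a few of its elements to a small set. For regular groups, the set in the next lemma is a difference basis; compare~\cite{KL1992}.

\begin{lemma}\label{LEMsample}
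If $G$ has $m$ orbits, then there is a set $X\subseteq\Omega$ with $|X|\leq5\sqrt{mn}\log_2n$ such that $X\times X$ meets every orbital of $G$.
\end{lemma}

\begin{proof}
Let the orbits be $\Omega_1,\ldots,\Omega_m$, of sizes $n_1,\ldots,n_m$. In each $\Omega_i$ fix a subset $X_i$ of size $\lceil\sqrt{n_i}\rceil$, and choose a further $\lceil2\sqrt{n_i}\ln n\rceil$ points independently and uniformly at random. Let $X$ consist of all these points. Then
\[
|X|\leq(3+2\ln n)\sum_{i=1}^m\sqrt{n_i}\leq5\sqrt{mn}\log_2n.
\]

Let $O\subseteq\Omega_i\times\Omega_j$ be an orbital. As $X\times X$ is symmetric, we may transpose $O$ and assume that $n_i\leq n_j$. For a uniformly random $(x,y)\in O$, the point $x$ is uniform in $\Omega_i$ and $y$ is uniform in $\Omega_j$. Hence the proportion of $y\in\Omega_j$ such that $(x,y)\in O$ for some $x\in X_i$ is at least $|X_i|/n_i\geq1/\sqrt{n_j}$. The probability that $X\times X$ misses $O$ is therefore at most
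\[
\left(1-1/\sqrt{n_j}\right)^{2\sqrt{n_j}\ln n}<n^{-2}.
\]
There are at most $n^2$ orbitals, so some choice of $X$ meets them all.
\end{proof}

Recovering the orbits of a group from logarithmically many random elements is a familiar device in computational group theory~\cite{BLS1997}. The point here is that these elements need only be known on $X$.

\begin{proposition}\label{PROPcount}
If $G$ has $m$ orbits, then it has at most $2^{30\sqrt{mn}\log_2^3n}$ closed overgroups.
\end{proposition}

\begin{proof}
Fix $X$ as in Lemma~\ref{LEMsample}, and let $M$ be a closed overgroup. Let $\mathcal Q_0$ be the partition of the set of pairs into $G$-classes. Given $g_1,g_2,\ldots\in M$, define $\mathcal Q_i$ to be the finest coarsening of $\mathcal Q_{i-1}$ in which $e$ and $e^{g_i}$ lie in the same part for every pair $e$ with both points in $X$. Each $\mathcal Q_i$ refines the partition into $M$-classes. Put $u_i=|\mathcal Q_i|-r(M)$.

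We claim that $g_i$ can be chosen so that $u_i\leq3u_{i-1}/4$. In each $M$-class discard one largest part of $\mathcal Q_{i-1}$. This leaves $u_{i-1}$ parts, each containing at most half of the pairs in its $M$-class. Each remaining part $Q$ is a union of $G$-classes, so it contains a pair $e_Q$ with both points in $X$. For a uniformly random $g\in M$, the image $e_Q^g$ is uniform in the $M$-class of $e_Q$, and so it lies outside $Q$ with probability at least $1/2$. Hence we may choose $g_i$ so that $e_Q^{g_i}\notin Q$ for at least $u_{i-1}/2$ parts $Q$. Each of these is merged with another part in $\mathcal Q_i$. The number of parts therefore drops by at least $u_{i-1}/4$, as claimed.

Let $k=\lceil5\log_2n\rceil\leq6\log_2n$. Since $u_0<n^2$ and $(3/4)^k<n^{-2}$, we obtain $u_k=0$. Thus $\mathcal Q_k$ is the partition into $M$-classes, and it determines $M$. On the other hand, $\mathcal Q_k$ depends only on $G$ and the restrictions of $g_1,\ldots,g_k$ to $X$. The number of possibilities for these restrictions is at most $n^{k|X|}\leq2^{30\sqrt{mn}\log_2^3n}$.
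\end{proof}

\subsection{Overgroups of small defect}\label{SUBSEC3.2}

In this subsection $G$ is transitive with point stabilizers of order $h$, so that $|G|=nh$. We use distinguishing sets and random sampling in the manner of Babai~\cite{Babai1981}. For $y,z\in\Omega$, let
\[
D(y,z)=\{w\in\Omega\mid[w,y]\neq[w,z]\}.
\]

\begin{lemma}\label{LEMtwin}
If $y\neq z$, then $|D(y,z)|\geq n/(16h)$.
\end{lemma}

\begin{proof}
Let $W$ be the $G$-submodule generated by $v=e_y-e_z$. By transitivity and Lemma~\ref{LEMsupport}, $\dim W\geq n/2$. Let $Y\in\mathcal S(W)$. The $w$-coordinate of $Yv$ is $Y_{w,y}-Y_{w,z}$, which vanishes for $w\notin D(y,z)$. If $Yv=0$, then $Y$ annihilates all $G$-images of $v$, hence all of $W$, and so $Y=0$. Thus $Y\mapsto Yv$ embeds $\mathcal S(W)$ into the space of vectors supported on $D(y,z)$. By Lemma~\ref{LEMdim},
\[
|D(y,z)|\geq\dim\mathcal S(W)\geq\frac{(n/2)^2}{4nh}=\frac{n}{16h}.\qedhere
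\]
\end{proof}

\begin{definition}\label{DEFnear}
Let $\mathcal N(G)$ be the set of $g\in\Sym(\Omega)$ such that, for every $x\in\Omega$, at most $n/(128h)$ points $w$ satisfy $[w^g,x^g]\neq[w,x]$.
\end{definition}

\begin{proposition}\label{PROPnear}
The following statements hold.
\begin{enumerate}[{\rm(a)}]
\item Every overgroup $M$ with $d(M)\leq n/(512h^2)$ is contained in $\mathcal N(G)$.
\item $|\mathcal N(G)|\leq2^{1600h\log_2^2n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $g\in M$ and $[w^g,x^g]\neq[w,x]$, then $[w,x]$ is not an $M$-class. By Lemma~\ref{LEMbasic}, for fixed $x$ this happens for at most $4h\,d(M)$ points $w$. This proves~(a).

For~(b), set $s=\lceil1152h\ln n\rceil\leq800h\log_2n$ and $\lambda=s/(16h)\geq72\ln n$. Fix $g\in\mathcal N(G)$, and choose $w_1,\ldots,w_s\in\Omega$ independently and uniformly at random. Consider the following conditions.
\begin{enumerate}[{\rm(i)}]
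\item For each $x$, fewer than $\lambda/4$ indices $i$ satisfy $[w_i^g,x^g]\neq[w_i,x]$.
\item For all $y\neq z$, more than $\lambda/2$ indices $i$ satisfy $w_i^g\in D(y,z)$.
\end{enumerate}
The count in~(i) has mean at most $\lambda/8$, and by Lemma~\ref{LEMtwin} the count in~(ii) has mean at least $\lambda$. By Lemma~\ref{LEMchernoff}, the probability that~(i) or~(ii) fails is at most
\[
ne^{-\lambda/24}+n^2e^{-\lambda/8}\leq n^{-2}+n^{-7}<1.
\]
Choose $w_1,\ldots,w_s$ satisfying both conditions.

For $x,z\in\Omega$, count the indices $i$ with $[w_i^g,z]\neq[w_i,x]$. If $z=x^g$, then there are fewer than $\lambda/4$ of them, by~(i). If $z\neq x^g$, then~(ii) with $y=x^g$, together with~(i), shows that there are more than $\lambda/4$. Hence $g$ can be reconstructed from the sequence $(w_i,w_i^g)_{i=1}^s$. There are at most $n^{2s}\leq2^{1600h\log_2^2n}$ such sequences.
\end{proof}

\subsection{The least positive defect}\label{SUBSEC3.3}

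The remaining ingredient holds for all permutation groups.

\begin{proposition}\label{PROPgap}
If all point stabilizers of $G$ have order at most $h$, then $\delta(G)\geq|G|/(8h^4)$ in the directed setting, and $\delta(G)\geq|G|/(256h^4)$ in the undirected setting.
\end{proposition}

For regular groups, linear lower bounds were obtained in~\cite[Lemma~3.1]{MS2021} for digraphs and in~\cite{Spiga2024} for graphs, by analysing suborbits of size one and two. Our argument uses instead that a product of $M$-invariant matrices is $M$-invariant. Two $G$-classes that are merged by $M$ give a sparse matrix $f$ orthogonal to all $M$-invariant matrices. Sparsity forces $f$ to have large rank, and large rank forces the $M$-invariant matrices to have large codimension.

\section{Lower bounds for the defect}\label{SEC4}

\subsection{Digraphs and graphs}

\begin{proof}[Proof of Proposition~$\ref{PROPgap}$]
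Let $M$ be an overgroup with $d=d(M)>0$. Let $\mathcal E$ and $\mathcal F$ be the real spaces spanned by the adjacency matrices of the $G$-classes and of the $M$-classes, respectively. Then $\mathcal F$ has codimension $d$ in $\mathcal E$. Choose distinct $G$-classes $c$ and $c'$ in the same $M$-class, and put
\begin{equation}\label{EQf}
f=\frac{A_c}{|A_c|}-\frac{A_{c'}}{|A_{c'}|}\in\mathcal E.
\end{equation}
Every matrix in $\mathcal F$ is constant on the support of $f$, and the entries of $f$ sum to zero. Hence $f$ is orthogonal to $\mathcal F$. The indices of the nonzero rows of $f$ include a $G$-orbit, so there are at least $|G|/h$ of them.

\smallskip
\textsc{Case 1}: the directed setting.

Here $\mathcal E$ and $\mathcal F$ are algebras closed under transposition. Let $W$ be the column space of $f$, which is a $G$-submodule. Each column of $f$ has at most $2h$ nonzero entries by Lemma~\ref{LEMbasic}, so Lemma~\ref{LEMsupport} gives $\dim W\geq|G|/(2h^2)$.

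For $Y,Z\in\mathcal F$ we have $\langle fY,Z\rangle=\langle f,ZY^\sT\rangle=0$. Thus $f\mathcal F$ lies in the orthogonal complement of $\mathcal F$ in $\mathcal E$, and so
\[
\dim(f\mathcal E)\leq\dim(f\mathcal F)+d\leq2d.
\]
By Maschke's theorem, the surjection $f\colon\RR^\Omega\to W$ has a $G$-equivariant right inverse. Hence $\mathcal L(W)\subseteq f\mathcal E$, and Lemma~\ref{LEMdim} yields
\[
2d\geq\frac{(\dim W)^2}{|G|}\geq\frac{|G|}{4h^4}.
\]

\smallskip
\textsc{Case 2}: the undirected setting.

Now $f$ is symmetric, with at most $4h$ nonzero entries in each column, so its rank is at least $|G|/(4h^2)$. Let $W$ be the sum of the eigenspaces of $f$ for positive eigenvalues. It is a $G$-submodule. After interchanging $c$ and $c'$ if necessary, we may assume that $\dim W\geq|G|/(8h^2)$.

If $Y\in\mathcal F$, then $Y^2$ is symmetric and $M$-invariant. Thus $Y^2\in\mathcal F$ and $\langle f,Y^2\rangle=0$. If instead $Y$ is a nonzero element of $\mathcal S(W)$, then
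\[
\langle f,Y^2\rangle=\tr(YfY)=\sum_{x\in\Omega}(Ye_x)^\sT f(Ye_x)>0,
\]
because the columns of $Y$ lie in $W$, on which $f$ is positive definite. So $\mathcal S(W)$ is a subspace of $\mathcal E$ meeting $\mathcal F$ trivially. By Lemma~\ref{LEMdim},
\[
d\geq\dim\mathcal S(W)\geq\frac{(\dim W)^2}{4|G|}\geq\frac{|G|}{256h^4}.\qedhere
\]
\end{proof}

\subsection{Bipartite graphs}

Matrices supported between two orbits cannot be squared, so we use a triple product.

\begin{proposition}\label{PROPbip}
Let $G$ have exactly two orbits $\Omega_1$ and $\Omega_2$, with point stabilizers of order at most $h$. Let $G\leq M\leq\Sym(\Omega_1)\times\Sym(\Omega_2)$, and suppose that $M$ has $d>0$ fewer orbits on $\Omega_1\times\Omega_2$ than $G$ has. Then $d\geq|G|/(12h^4)$.
\end{proposition}

\begin{proof}
Let $\mathcal E$ and $\mathcal F$ be the spaces of complex $\Omega_1\times\Omega_2$ matrices invariant under $G$ and $M$, respectively. Then $\mathcal F$ has codimension $d$ in $\mathcal E$. It is closed under $(X,Y,Z)\mapsto XY^*Z$, where $*$ denotes the conjugate transpose. Define $f$ by~\eqref{EQf}, using two $G$-orbits on $\Omega_1\times\Omega_2$ that lie in the same $M$-orbit. As before, $\tr(f^*Y)=0$ for all $Y\in\mathcal F$, and $f$ has rank at least $|G|/(2h^2)$.

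By Schur's lemma, in suitable orthonormal bases the elements of $\mathcal E$ are exactly the matrices $X=\bigoplus_\chi X_\chi\otimes I_{\chi(1)}$. Here $\chi$ runs over the irreducible complex characters of $G$, and $X_\chi$ is an arbitrary matrix whose dimensions are the multiplicities of $\chi$ in the two permutation characters. Let $r_\chi$ be the rank of $f_\chi$, and let $\rho=\sum_\chi r_\chi^2$. The rank of $f$ is $\sum_\chi\chi(1)r_\chi$, and $\sum_\chi\chi(1)^2=|G|$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{EQrho}
\rho\geq\frac{|G|}{4h^4}.
\end{equation}

Let $s_\chi$ be the maximum rank of $Y_\chi$ for $Y\in\mathcal F$. Taking the upper left $r_\chi\times r_\chi$ corner of every block maps $\mathcal E$ onto a space of dimension $\rho$. The image of $\mathcal F$ has dimension at least $\rho-d$. Applying Theorem~\ref{THMflanders} to each corner, we obtain
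\begin{equation}\label{EQcorner}
\rho-d\leq\sum_\chi r_\chi s_\chi.
\end{equation}

For each $\chi$, the condition that $Y_\chi$ has rank $s_\chi$ defines a nonempty Zariski open subset of $\mathcal F$. So some $Y\in\mathcal F$ satisfies all these conditions. Consider on $\mathcal E$ the bilinear form
\[
(X,Z)\mapsto\tr(f^*XY^*Z)=\sum_\chi\chi(1)\,\tr(f_\chi^*X_\chi Y_\chi^*Z_\chi).
\]
Its rank is $\sum_\chi r_\chi s_\chi$, since the linear map $X_\chi\mapsto f_\chi^*X_\chi Y_\chi^*$ has rank $r_\chi s_\chi$. It vanishes on $\mathcal F\times\mathcal F$, so its rank is at most $2d$. Now~\eqref{EQcorner} gives $\rho\leq3d$, and the result follows from~\eqref{EQrho}.
\end{proof}

\section{Proof of Theorems~\ref{THM1} and~\ref{THM2}}\label{SEC5}

Let $G$ be transitive of degree $n$, with stabilizers of order $h\leq n^{1/4}/\log_2^2n$, and write $\delta=\delta(G)$. If $\delta=\infty$, then $\oG=\Sym(\Omega)$ and there is nothing to prove, so assume that $\delta$ is finite. Since $|G|=nh$, Proposition~\ref{PROPgap} gives
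\begin{equation}\label{EQdelta}
\delta\geq\frac{n}{256h^3}\geq\frac{h\log_2^8n}{256}.
\end{equation}

\subsection{Proof of Theorem~\ref{THM1}}

Only the upper bound for $\pi(G)$ remains to be proved. Put
\[
\theta=\frac{n}{512h^2}\geq\frac{\sqrt n\log_2^4n}{512}.
\]
Let $\Gamma$ be a $G$-invariant (di)graph such that $M=\Aut(\Gamma)$ differs from $\oG$. Then $M$ is a closed overgroup of $G$ and $d(M)\geq\delta$.

First suppose that $d(M)>\theta$. By Proposition~\ref{PROPcount}, the proportion of such $\Gamma$ is at most
\[
2^{-\max\{\theta,\delta\}+30\sqrt n\log_2^3n}.
\]
For large $n$ we have $30\sqrt n\log_2^3n\leq\varepsilon\theta/2$, and so this is at most $2^{-(1-\varepsilon/2)\delta}$.

Next suppose that $d(M)\leq\theta$. By Proposition~\ref{PROPnear}(a), $\Gamma$ admits an automorphism $g\in\mathcal N(G)\setminus\oG$. A given such $g$ preserves a proportion $2^{-d(\langle G,g\rangle)}\leq2^{-\delta}$ of the $G$-invariant (di)graphs. By Proposition~\ref{PROPnear}(b), the proportion of $\Gamma$ in this case is at most
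\[
2^{-\delta+1600h\log_2^2n}.
\]
In view of~\eqref{EQdelta}, this too is at most $2^{-(1-\varepsilon/2)\delta}$ for large $n$.

Finally,~\eqref{EQdelta} shows that $\varepsilon\delta\geq2$ for large $n$. Adding the two contributions gives $\pi(G)\leq2^{-(1-\varepsilon)\delta}$. \qed

\subsection{Unlabelled coset (di)graphs}

\begin{proof}[Proof of Theorem~$\ref{THM2}$]
Call a $G$-invariant (di)graph \emph{good} if its automorphism group is $\oG$. As $\oG$ is contained in the automorphism group of every $G$-invariant (di)graph, goodness depends only on the order of that group, and hence only on the isomorphism class.

Let $\Gamma$ be good, and suppose that $\Gamma^\varphi$ is $G$-invariant for some $\varphi\in\Sym(\Omega)$. Then $g\mapsto\varphi g\varphi^{-1}$ is a homomorphism from $G$ to $\oG$. Since $G$ has a generating set of size at most $\log_2|G|\leq2\log_2n$, there are at most $|\oG|^{2\log_2n}$ such homomorphisms. Each arises from at most $n$ permutations $\varphi$, because the centralizer of a transitive group is semiregular. Moreover, $\oG$ has defect $0$, so Proposition~\ref{PROPnear} gives $|\oG|\leq2^{1600h\log_2^2n}$. Thus at most
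\[
L=n\,2^{3200h\log_2^3n}
\]
$G$-invariant (di)graphs are isomorphic to $\Gamma$.

For large $n$ we have $\pi(G)\leq1/2$, so there are at least $2^{r(G)-1}/L$ isomorphism classes of good (di)graphs. There are at most $\pi(G)2^{r(G)}$ other classes. The proportion in question is therefore at most $2L\pi(G)$. By~\eqref{EQdelta}, $\log_2(2L)\leq\varepsilon\delta/2$ for large $n$, and the result follows from Theorem~\ref{THM1} with $\varepsilon/2$ in place of $\varepsilon$.
\end{proof}

\section{Asymptotic enumeration for arbitrary permutation groups}\label{SEC6}

\begin{proof}[Proof of Theorem~$\ref{THM4}$]
The first assertion is Proposition~\ref{PROPcount}, and the lower bound for $\pi(G)$ was noted in Section~\ref{SEC1}. If $\Gamma$ is $G$-invariant and $\Aut(\Gamma)\neq\oG$, then $\Aut(\Gamma)$ is a closed overgroup of defect at least $\delta(G)$. Each such overgroup preserves a proportion at most $2^{-\delta(G)}$ of the $G$-invariant (di)graphs. Summing over these overgroups gives the upper bound.
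\end{proof}

\begin{proof}[Proof of Theorem~$\ref{THM5}$]
Part~(a) follows from Theorem~\ref{THM4} and Proposition~\ref{PROPgap}.

For part~(b), let $\Gamma$ be a $G$-invariant bipartite graph with parts $\Omega_1$ and $\Omega_2$, and let $M$ be its group of part-preserving automorphisms. Direct all edges from $\Omega_1$ to $\Omega_2$, and add a loop at each point of $\Omega_1$. The resulting digraph has automorphism group $M$. So $M$ is closed in the directed setting, and Proposition~\ref{PROPcount} leaves at most $2^{43\sqrt n\log_2^3n}$ possibilities for it.

We always have $M\geq\widehat G$. If $M\neq\widehat G$, then $M$ has fewer orbits on $\Omega_1\times\Omega_2$ than $G$ has. By Proposition~\ref{PROPbip}, it then preserves a proportion at most $2^{-|G|/(12h^4)}$ of the graphs under consideration. Summing over $M$ completes the proof.
\end{proof}

\begin{remark}
Suppose that $G$ is semiregular with $m\geq2$ orbits. An element of $\oG$ (or of $\widehat G$, when $m=2$) stabilizes each orbit. If it fixes a point, then it fixes all points of the other orbits, and hence every point. Thus these groups equal $G$. For fixed $m$, the case $h=1$ of Theorem~\ref{THM5} therefore gives the two estimates of~\cite{GSX2024} recalled in Section~\ref{SEC1}, with bounds exponentially small in $|G|$.
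\end{remark}

\section{Coset graphs of simple groups}\label{SEC7}

The directed closure is contained in the undirected closure, so we work in the undirected setting throughout the next proof. The count of involutions at its end follows Brauer and Fowler~\cite{BF1955}.

\begin{proposition}\label{PROPsimple}
Let $G$ be a nonabelian simple group, and let $H$ be a subgroup of order $h$ with $P(G)>8h^3$. Then $G$ is closed in its action on the right cosets of $H$.
\end{proposition}

\begin{proof}
Write $P=P(G)$, and let $H=G_\alpha$. For $1\neq u\in G$ we have $|\Cen_G(u)|\leq|G|/P=nh/P$. Both the number of fixed points of $u$ and the number of square roots of $u$ in $G$ are at most $|\Cen_G(u)|$.

For $x\neq y$ let $E(x,y)=\{w\in\Omega\mid[w,x]=[w,y]\}$. If $w\in E(x,y)$, then some $t\in G$ satisfies either $w^t=w$ and $x^t=y$, or $x^t=w$ and $w^t=y$. In the latter case $x^{t^2}=y$. Exactly $h$ elements of $G$ map $x$ to $y$, and none is the identity. Hence
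\begin{equation}\label{EQE}
|E(x,y)|\leq2h^2n/P<n/4.
\end{equation}
If $g\in\oG$ maps $x$ to $y\neq x$, then all its fixed points lie in $E(x,y)$. In particular, each nonidentity element of $\oG$ fixes fewer than $n/4$ points.

Let $K=\oG_\alpha$. By Lemma~\ref{LEMbasic}(a), all $K$-orbits have size at most $2h$. If $K_w$ moves $x$, then $w\in E(x,y)$ for some $y\neq x$ in the $K$-orbit of $x$. By~\eqref{EQE}, the number of ordered pairs $(w,x)$ such that $K_w$ moves $x$ is at most $4h^3n^2/P<n^2/2$. So for some $w$ the group $K_w$ moves fewer than $n/2$ points, and is therefore trivial. It follows that $|K|\leq2h$ and $|\oG\,{:}\,G|\leq2$.

Suppose that $|\oG\,{:}\,G|=2$, so that $G$ is normal in $\oG$, and take $\sigma\in K\setminus H$. For each $g\in G$, the pair $\{\alpha,\alpha^g\}$ and its image $\{\alpha,\alpha^{g^\sigma}\}$ under $\sigma$ lie in the same $G$-class. Thus $g^\sigma\in HgH\cup Hg^{-1}H$. Multiplying $\sigma$ on the right by a suitable element of $H$, we see that every $g\in G$ satisfies
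\[
g^\tau=ag\quad\text{or}\quad g^\tau=ag^{-1}
\]
for one of the $h^2$ choices of $\tau\in K\setminus H$ and $a\in H$.

Fix $\tau$ and $a$. The solutions of the first equation lie in one coset of $\Cen_G(\tau)$. This is a proper subgroup, as $G$ is transitive and $\tau\neq1$ fixes a point. So there are at most $|G|/P$ solutions. The second equation is equivalent to $(g\tau)^2=u$, where $u=\tau a\tau\in G$. If $u\neq1$, then $g\tau$ centralizes $u$, and again there are at most $|G|/P$ solutions. If $u=1$, which happens for at most one $a$ for each $\tau$, then the number of solutions is the number $I$ of involutions in $\oG\setminus G$.

If $v\in G$ is the product of two such involutions, then the first of them inverts $v$. The elements of $\oG\setminus G$ that invert $v$ lie in one coset of $\Cen_G(v)$. Hence
\[
I^2\leq\sum_{v\in G}|\Cen_G(v)|\leq|G|+|G|^2/P\leq2|G|^2/P.
\]
Counting the elements of $G$ now gives $1\leq2h^2/P+h\sqrt{2/P}<1/4+1/2$, a contradiction.
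\end{proof}

\begin{proof}[Proof of Corollary~$\ref{COR2}$]
Let $h=|H|$. Since $G$ embeds in $\Sym(P(G))$, we may assume that $P(G)>64$. Then $8h^3\leq8\sqrt{P(G)}<P(G)$, and so $\oG=G$ in both settings by Proposition~\ref{PROPsimple}. From $h^6\leq P(G)\leq nh$ we obtain $h\leq n^{1/5}$ and $n\geq|G|^{5/6}$. Thus Theorem~\ref{THM1} applies when $G$ is large. Taking $\varepsilon=0.1$ gives $\pi(G)\leq2^{-n/(300h^3)}\leq2^{-n^{2/5}/300}$.
\end{proof}

\section{Groups with larger stabilizers}\label{SEC8}

\begin{proof}[Proof of Theorem~$\ref{THM3}$]
Let $N=3^j$ with $j\geq1$. Let $Q$ be the iterated wreath product of $j$ copies of $C_3$, acting on a set $\Lambda$ of size $N$, so that $|Q|=3^{(N-1)/2}$. This group has at least two regular orbits on subsets of $\Lambda$. Indeed, the trivial group on one point has two. If $S_1$ and $S_2$ represent different regular orbits at one level, then the triples $(S_1,S_1,S_2)$ and $(S_1,S_2,S_2)$ represent different regular orbits at the next. Fix $S\subseteq\Lambda$ with trivial stabilizer in $Q$.

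Let $R=Q\wr C_2$ act on $\Lambda\times\{1,2\}$, and let $\sigma\in R$ be the involution $(x,i)\mapsto(x,3-i)$. Put\[
A=(S\times\{1\})\cup((\Lambda\setminus S)\times\{2\}).
\]
Since $N$ is odd, $|S|\neq|\Lambda\setminus S|$, and so $A$ has trivial stabilizer in $R$. Also $|A|=N$, and $A^\sigma$ is the complement of $A$. Consequently, for $q\in R$,
\begin{equation}\label{EQdisjoint}
A\cap A^q=\emptyset\iff q=\sigma.
\end{equation}

Let $V$ be the permutation module of $R$ on $\Lambda\times\{1,2\}$ over $\mathbb F_2$, and let $V_0$ be the submodule of vectors of even weight. Let $K\leq V$ consist of the vectors supported in $A$. Set
\[
M=V\rtimes R\quad\text{and}\quad G=V_0\rtimes R,
\]
acting on the set $\Omega$ of right cosets of $K$ in $M$. The action is faithful, as $K\cap K^\sigma$ is trivial. Since $K\nleq V_0$, the group $G$ is transitive, with stabilizer $H=K\cap V_0$. We have
\[
n=2^N|R|=\tfrac23\cdot6^N\quad\text{and}\quad|H|=2^{N-1}<n^{\log_62}.
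\]

The $V$-orbits on $\Omega$ are indexed by the elements $q\in R$. Every point of the orbit containing $Kq$ has stabilizer $K^q$ in $V$. If $q\neq\sigma$, then~\eqref{EQdisjoint} shows that $K\cap K^q$ contains a vector of weight one. Hence $K=(K\cap K^q)H$, and $K$ and $H$ have the same orbits on this $V$-orbit. If $q=\sigma$, then $K$ is regular on this $V$-orbit and $H$ has two orbits on it.

Thus exactly one orbital of $M$ is not an orbital of $G$, and it is the union of two orbitals of $G$. One of these is self-paired, because $\sigma\in G$ interchanges the points $K$ and $K\sigma$. It follows that the $M$-orbital is self-paired, and so is the other $G$-orbital. Therefore $d(M)=1$ in both settings, which gives $\delta(G)=1$ and $\pi(G)\geq1/2$.
\end{proof}

\begin{remark}
These groups also show that the factor $h^3$ in the bound $\delta(G)\geq n/(256h^3)$ for transitive groups cannot be replaced by $h^a$ for any $a<\log_26=2.58\ldots$, whatever the constant.
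\end{remark}

\end{document}
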